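\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\Sx}{S_\kappa\setminus\{x\}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A direct approach to the remainders of $\w^*\setminus\{x\}$ and $\Sx$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\kappa=\kappa^{<\kappa}$, let $S_\kappa$ be the $\kappa$-Parovi\v{c}enko space of weight $\kappa$; under the Continuum Hypothesis, $S_{\w_1}$ is $\w^*$. Pitz and Suabedissen proved that deleting any point from $S_\kappa$ leaves a space whose Stone-\v{C}ech remainder is $\kappa^+$-Parovi\v{c}enko, has $2^{2^\kappa}$ points and contains $2^\kappa$ disjoint clopen sets.

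We give a short proof of this theorem from the defining properties of $S_\kappa$. It treats all points at once, and needs neither Dow's theorem on $P_\kappa$-points, nor the uniqueness of $S_\kappa$, nor monotone cut operators.
\end{abstract}

\maketitle

\section{\bf Introduction}

The aim of this paper is to give a direct proof of the structure theorem for the Stone-\v{C}ech remainders of the spaces $\Sx$. Under the Continuum Hypothesis (CH), these include the spaces $\w^*\setminus\{x\}$. Fine and Gillman \cite{FG,Gillman} showed from CH that the remainder of $\w^*\setminus\{x\}$ always has more than one point, and Comfort and Negrepontis \cite{Three} found its size when $x$ is a $P$-point. Its structure is described by the following two theorems.

\begin{theorem}[Dow, 1985 {\cite[2.2]{Dow}}]\label{dow}
Assume $\kappa=\kappa^{<\kappa}$. If $x\in S_\kappa$ has a nested neighbourhood base, that is, if $x$ is a $P_\kappa$-point, then $(\Sx)^*$ is $\kappa^+$-Parovi\v{c}enko.
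\end{theorem}

\begin{theorem}[Pitz and Suabedissen, 2015 \cite{PS}]\label{main}
Assume $\kappa=\kappa^{<\kappa}$ and let $x\in S_\kappa$ be arbitrary. Then $(\Sx)^*$ is a $\kappa^+$-Parovi\v{c}enko space. Its weight is $2^\kappa$, its cardinality is $2^{2^\kappa}$, and it contains $2^\kappa$ pairwise disjoint non-empty clopen sets.
\end{theorem}

The only proof of Theorem \ref{main} known to us is the one in \cite{PS}, which is a reduction to Theorem \ref{dow}. It uses the uniqueness of $S_\kappa$ to identify the non-compact clopen subsets of $\Sx$. It then applies Dow's theorem away from one exceptional point of the remainder, and deals with that point by two further recursions. The cardinality comes from a separate construction, based on a monotone cut operator.

Our proof uses neither Theorem \ref{dow} nor any result of \cite{PS}. It rests on one separation lemma, which applies to two families of $\kappa$ many sets and allows these sets to be more general than clopen. Zero-dimensionality and the $F_{\kappa^+}$-property of the remainder are then special cases of the lemma. One choice of disjoint compact open sets gives the $G_{\kappa^+}$-property together with the absence of isolated points. Finally, the cardinality needs no construction in $\Sx$ at all, since every non-empty $\kappa^+$-Parovi\v{c}enko space has at least $2^{2^\kappa}$ points.

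Several ingredients are borrowed. The recursion in Lemma \ref{separation} is a version of the butterfly construction of Fine and Gillman. Keeping a fixed open set $W$ in one wing is an idea from the proof of \cite[6.3]{PS}, for which its authors acknowledge Dow's help; compare also \cite[6.7]{PS}. The argument with two cofinal sets in Lemma \ref{inside} is that of \cite[4.5 and 5.2]{PS}. In Lemma \ref{large}, the binary tree is standard and is mentioned in \cite{PS}, and the counting of points follows the classical proof that infinite compact $F$-spaces contain $\beta\w$. What we add is the two-sided form of the separation lemma and the resulting direct route to the whole theorem.

The plan of the paper is this. Section \ref{background} collects definitions and textbook facts, and Section \ref{butterflies} contains the separation lemma. The Parovi\v{c}enko properties are proved in Section \ref{structure} and the cardinal invariants are computed in Section \ref{invariants}, which completes the proof of Theorem \ref{main}. Section \ref{questions} recalls a question that our argument does not settle.

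\section{\bf Background}\label{background}

All spaces are Tychonoff and $\kappa$ is an infinite cardinal. An open subset of a zero-dimensional space has \emph{type less than $\kappa$} if it is a union of fewer than $\kappa$ clopen sets. The space is an \emph{$F_\kappa$-space} if all such sets are $C^*$-embedded. It is a \emph{$G_\kappa$-space} if an intersection of fewer than $\kappa$ open sets has non-empty interior whenever it is non-empty. As in \cite{PS}, \emph{$\kappa$-Parovi\v{c}enko} means compact, zero-dimensional, $F_\kappa$, $G_\kappa$ and without isolated points, with no condition on the weight.

If $\kappa=\kappa^{<\kappa}$, then $\kappa$ is regular and there is, up to homeomorphism, exactly one $\kappa$-Parovi\v{c}enko space $S_\kappa$ of weight $\kappa$ \cite{Negrepontis}, \cite[6.12]{CN}. Being compact, it has only $\kappa$ clopen sets. We use the uniqueness only in Corollary \ref{homeomorphic}.

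For a space $X$ and $A\subseteq X$, write $X^*=\beta X\setminus X$ and $A^*=\overline{A}^{\beta X}\setminus X$. We need four standard facts.

\begin{enumerate}
\item A compact zero-dimensional space is an $F_\kappa$-space if and only if any two disjoint open sets of type less than $\kappa$ have disjoint closures \cite[6.5]{CN}. By compactness, it is the same to ask for a clopen set containing the first and missing the second.
\item If $X$ is locally compact, then $X^*$ is compact, and $A^*=\emptyset$ exactly when $A$ has compact closure in $X$. If $C$ is clopen in $X$, its closure in $\beta X$ is clopen. Hence $C^*$ is clopen in $X^*$, and for all $A\subseteq X$ we have $(A\cap C)^*=A^*\cap C^*$ and $(A\setminus C)^*=A^*\setminus C^*$.
\item If $X$ is zero-dimensional and Lindel\"of, then $\beta X$ is zero-dimensional \cite[6.2.7 and 6.2.12]{Eng}.
\item There are $2^{2^\kappa}$ ultrafilters on $\kappa$ \cite[3.6.11]{Eng}.
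\end{enumerate}

\section{\bf A Butterfly Lemma for families}\label{butterflies}

From now on we assume $\kappa=\kappa^{<\kappa}$, fix $x\in S_\kappa$ and put $X=\Sx$. This space is locally compact and not compact. Let $\{K_\alpha:\alpha<\kappa\}$ list its compact open subsets. Call a subset of $X$
\begin{itemize}
\item \emph{bounded} if it lies in some $K_\alpha$, or equivalently if $x$ is not in its closure;
\item \emph{small} if it is a union of fewer than $\kappa$ compact open subsets of $X$;
\item \emph{locally small} if its intersection with each $K_\alpha$ is small.
\end{itemize}
Small sets and clopen subsets of $X$ are locally small, and locally small sets are open. The small sets and the locally small sets are each closed under finite intersections and, as $\kappa$ is regular, under unions of fewer than $\kappa$ sets. A locally small set meets every small set in a small set. In particular, bounded locally small sets are small.

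\begin{lemma}\label{small}
If two small sets have bounded intersection, then one of them is bounded.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be small and $U\cap V\subseteq K_\alpha$. Then $U\setminus K_\alpha$ and $V\setminus K_\alpha$ are disjoint open sets of type less than $\kappa$ in $S_\kappa$. By fact (1), $x$ is not in both closures.
\end{proof}

Fix an unbounded small set $W$ if there is one, and otherwise let $W=\emptyset$. By Lemma \ref{small}, in either case
\begin{equation}\label{test}
\text{a small set is bounded as soon as its intersection with $W$ is bounded.}\tag{$\dagger$}
\end{equation}
This is why we shall not have to distinguish $P_\kappa$-points from other points.

\begin{lemma}[Separation Lemma]\label{separation}
Let $\cU$ and $\cV$ be families of at most $\kappa$ locally small sets such that $U\cap V$ is bounded for all $U\in\cU$ and $V\in\cV$. Then there is a clopen set $C\subseteq X$ with $U^*\subseteq C^*$ for all $U\in\cU$ and $V^*\cap C^*=\emptyset$ for all $V\in\cV$.
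\end{lemma}

\begin{proof}
Adding the empty set and allowing repetitions, write $\cU=\{U_\alpha:\alpha<\kappa\}$ and $\cV=\{V_\alpha:\alpha<\kappa\}$. By Lemma \ref{small}, the sets $U_\alpha\cap W$ and $V_\beta\cap W$ are never both unbounded. The statement is symmetric in $\cU$ and $\cV$, up to replacing $C$ by its complement, so we may assume that every $V_\alpha\cap W$ is bounded.

We change each of the given sets on a bounded set so that the two families become disjoint and cover $X$. Precisely, we find locally small sets $A_\alpha$ and $B_\alpha$, for $\alpha<\kappa$, such that
\begin{enumerate}[(i)]
\item $A_\alpha\mathbin{\triangle}U_\alpha$ and $B_\alpha\mathbin{\triangle}V_\alpha$ are bounded,
\item $K_\alpha\subseteq A_\alpha\cup B_\alpha$, and
\item $W\cup\bigcup_{\beta\le\alpha}A_\beta$ is disjoint from $\bigcup_{\beta\le\alpha}B_\beta$.
\end{enumerate}
By (ii) and (iii), the open sets $C=W\cup\bigcup_{\alpha<\kappa}A_\alpha$ and $\bigcup_{\alpha<\kappa}B_\alpha$ will then partition $X$, so $C$ is clopen. By (i), all the sets $U_\alpha\setminus C$ and $V_\alpha\cap C$ are bounded, which by fact (2) is what we want.

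At stage $\alpha$ of the recursion, the sets $A=W\cup\bigcup_{\beta<\alpha}A_\beta$ and $B=\bigcup_{\beta<\alpha}B_\beta$ are disjoint and locally small. Consider the overlap
\[
E=(A\cup U_\alpha)\cap(B\cup V_\alpha).
\]
It is the union of $W\cap V_\alpha$, $U_\alpha\cap V_\alpha$ and the sets $A_\beta\cap V_\alpha$ and $U_\alpha\cap B_\beta$ for $\beta<\alpha$. Each of these is bounded and locally small, so $E$ is small. Since $B$ misses $W$, the set $E\cap W$ lies in the bounded set $V_\alpha\cap W$. Hence $E$ is bounded by \eqref{test}.

Choose a compact open set $K\subseteq X$ containing $E\cup K_\alpha$. The sets $A\cap K$ and $B\cap K$ are disjoint and small, so by fact (1) some clopen set $D\subseteq S_\kappa$ contains the first and misses the second. Put
\[
A_\alpha=(U_\alpha\setminus K)\cup(K\cap D)\quad\text{and}\quad B_\alpha=(V_\alpha\setminus K)\cup(K\setminus D).
\]
These sets are locally small and satisfy (i) and (ii). Condition (iii) holds inside $K$ by the choice of $D$, and outside $K$ because $E\subseteq K$.
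\end{proof}

\section{\texorpdfstring{\bf The structure of $(\Sx)^*$}{The structure of the remainder}}\label{structure}

In this section we prove the first assertion of Theorem \ref{main}.

\begin{theorem}\label{parovicenko}
Assume $\kappa=\kappa^{<\kappa}$. Then $(\Sx)^*$ is $\kappa^+$-Parovi\v{c}enko for every $x\in S_\kappa$.
\end{theorem}

Besides the Separation Lemma, we need a supply of sets to separate. The next lemma is the only place where the $G_\kappa$-property of $S_\kappa$ is used.

\begin{lemma}\label{inside}
Let $\cF$ be a family of at most $\kappa$ clopen subsets of $X$ whose finite intersections are unbounded. Then there are disjoint unbounded locally small sets $P$ and $Q$ such that $(P\cup Q)\setminus F$ is bounded for all $F\in\cF$.
\end{lemma}

\begin{proof}
Add all the sets $X\setminus K_\alpha$ to $\cF$. This preserves the hypothesis and makes $\bigcap\cF$ empty. Let $\lambda$ be the least size of a subfamily of $\cF$ with empty intersection, so $\w\le\lambda\le\kappa$. Let $\{F_\alpha:\alpha<\lambda\}$ be such a subfamily, taken to be all of $\cF$ if $\lambda=\kappa$. For $\alpha<\lambda$, recursively choose a non-empty compact open set
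\[
P_\alpha\subseteq\bigcap_{\beta\le\alpha}F_\beta\;\cap\;\bigcap_{\beta<\alpha}(X\setminus P_\beta).
\]
This is possible because the right-hand side is an intersection of fewer than $\lambda$ members of $\cF$. It is therefore non-empty, and has non-empty interior by the $G_\kappa$-property.

Each compact subset of $X$ misses some finite intersection of the $F_\beta$, and so misses $P_\alpha$ for all sufficiently large $\alpha<\lambda$. It follows that $\bigcup_{\alpha\in I}P_\alpha$ is unbounded and locally small for every cofinal $I\subseteq\lambda$. If $\lambda$ were less than $\kappa$, the even and the odd indices would give two disjoint unbounded small sets, contrary to Lemma \ref{small}. Thus $\lambda=\kappa$.

Since $W$ is a union of fewer than $\kappa$ compact sets and $\kappa$ is regular, there is $\gamma<\kappa$ such that $W$ misses $P_\alpha$ for all $\alpha\ge\gamma$. Let $P$ and $Q$ be the unions of the $P_\alpha$ over the even and the odd $\alpha\ge\gamma$, respectively. For each $\beta<\kappa$,
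\[
(P\cup Q)\setminus F_\beta\subseteq\bigcup_{\gamma\le\alpha<\beta}P_\alpha .
\]
The set on the right is small and misses $W$, so it is bounded by \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parovicenko}]
By fact (2), $X^*$ is compact and non-empty. We obtain the other properties by applying the Separation Lemma three times.

\begin{claim}\label{zero}
The space $X^*$ is zero-dimensional, and its clopen sets are exactly the sets $C^*$ with $C$ clopen in $X$.
\end{claim}

By fact (2), the sets $C^*$ form an algebra of clopen subsets of $X^*$. By compactness it suffices to show that they separate points. For $\kappa=\w$ this follows from fact (3), so let $\kappa$ be uncountable. Given distinct $p,q\in X^*$, take disjoint cozero neighbourhoods of $p$ and $q$ in $\beta X$, and let $U$ and $V$ be their traces on $X$. Then $p\in U^*$ and $q\in V^*$. A cozero-set meets each $K_\alpha$ in a $\sigma$-compact open set, which is a countable union of compact open sets. So $U$ and $V$ are locally small, and Lemma \ref{separation} gives a clopen $C$ with $p\in C^*$ and $q\notin C^*$.

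\begin{claim}
The space $X^*$ is an $F_{\kappa^+}$-space.
\end{claim}

By Claim \ref{zero}, two disjoint open sets of type less than $\kappa^+$ have the form $\bigcup_{U\in\cU}U^*$ and $\bigcup_{V\in\cV}V^*$, where $\cU$ and $\cV$ are families of at most $\kappa$ clopen subsets of $X$. Each $U\cap V$ is bounded, as $(U\cap V)^*=U^*\cap V^*=\emptyset$. Now apply Lemma \ref{separation} and fact (1).

\begin{claim}
Every non-empty intersection $G$ of at most $\kappa$ open subsets of $X^*$ has non-empty interior and at least two points.
\end{claim}

Pick $z\in G$. By Claim \ref{zero} there is a family $\cF$ of at most $\kappa$ clopen subsets of $X$ with $z\in\bigcap_{F\in\cF}F^*\subseteq G$. Its finite intersections are unbounded by fact (2), so we may take $P$ and $Q$ as in Lemma \ref{inside}. Then $P^*$ and $Q^*$ are non-empty subsets of $G$. Lemma \ref{separation}, applied to $\cU=\{P\}$ and $\cV=\{Q\}\cup\{X\setminus F:F\in\cF\}$, gives a clopen set $C$ with
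\[
P^*\subseteq C^*\subseteq G\setminus Q^*.
\]
So $C^*$ is a non-empty open proper subset of $G$, which proves the claim.

The last claim shows that $X^*$ is a $G_{\kappa^+}$-space without isolated points, and the theorem follows.
\end{proof}

\section{\texorpdfstring{\bf Cardinal invariants of $(\Sx)^*$}{Cardinal invariants of the remainder}}\label{invariants}

The lower bounds in Theorem \ref{main} follow from the Parovi\v{c}enko properties alone.

\begin{lemma}\label{large}
A non-empty $\kappa^+$-Parovi\v{c}enko space $Y$ has $2^\kappa$ pairwise disjoint non-empty clopen sets and at least $2^{2^\kappa}$ points.
\end{lemma}

\begin{proof}
Choose non-empty clopen sets $C_s$, for binary sequences $s$ of length at most $\kappa$, which decrease along each branch. Start with $Y$. At successor steps, split $C_s$ into two non-empty clopen pieces, using that $Y$ has no isolated points. If $s$ has limit length, the intersection of the earlier sets along $s$ is non-empty by compactness, and the $G_{\kappa^+}$-property lets us choose $C_s$ inside it. The $2^\kappa$ sets at level $\kappa$ are pairwise disjoint.

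Take $\kappa$ of them, say $D_\xi$ for $\xi<\kappa$, and pick $y_\xi\in D_\xi$. For an ultrafilter $u$ on $\kappa$, let $y_u$ be the limit of the $y_\xi$ along $u$. If $u\ne v$, choose $I\in u\setminus v$. Then $y_u$ lies in the closure of $\bigcup_{\xi\in I}D_\xi$ and $y_v$ in the closure of $\bigcup_{\xi\notin I}D_\xi$. These closures are disjoint by the $F_{\kappa^+}$-property, so $y_u\ne y_v$. Now use fact (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{parovicenko} and Lemma \ref{large}, $X^*$ is $\kappa^+$-Parovi\v{c}enko, has at least $2^{2^\kappa}$ points, and contains $2^\kappa$ disjoint non-empty clopen sets. In particular, its weight is at least $2^\kappa$. On the other hand, $X$ has a base of size $\kappa$, and hence at most $2^\kappa$ open sets. By Claim \ref{zero}, $X^*$ has at most $2^\kappa$ clopen sets. They form a base, so $X^*$ has weight at most $2^\kappa$ and cardinality at most $2^{2^\kappa}$.
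\end{proof}

We also recover the main application in \cite{PS}.

\begin{corollary}[Pitz and Suabedissen]\label{homeomorphic}
If $\kappa=\kappa^{<\kappa}$ and $2^\kappa=\kappa^+$, then $(\Sx)^*\cong S_{\kappa^+}$ for all $x\in S_\kappa$. In particular, under CH and $2^{\w_1}=\w_2$, the remainder of $\w^*\setminus\{x\}$ does not depend on $x$ up to homeomorphism.
\end{corollary}

\begin{proof}
We have $(\kappa^+)^{<\kappa^+}=2^\kappa=\kappa^+$, and the remainder is a $\kappa^+$-Parovi\v{c}enko space of this weight. The uniqueness of $S_{\kappa^+}$ applies.
\end{proof}

\section{\bf An Open Question}\label{questions}

Our argument is the same for all points $x$, but it yields homeomorphisms only through the uniqueness of $S_{\kappa^+}$. It therefore does not answer the following question from \cite[Section 8]{PS}.

\begin{question}[Pitz and Suabedissen]
Does CH alone imply that deleting a $P$-point and deleting a non-$P$-point from $\w^*$ lead to homeomorphic remainders?
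\end{question}

\end{document}
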